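\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\GK}{\operatorname{GK}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\lfd}{\operatorname{lfd}}
\newcommand{\fdim}{\operatorname{d}}
\newcommand{\ot}{\otimes}

\begin{document}


\title{A Short Proof of Bavula's Bound for the Gelfand-Kirillov Dimension of
Commutative Subalgebras of Simple Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In what follows, $K$ is an arbitrary field, algebras and subalgebras contain
$1$, and $\ot$ and $\dim$ are taken over $K$.

How many commuting algebraically independent elements can a simple algebra
contain? For a Weyl algebra in characteristic zero, the answer is half of its
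Gelfand-Kirillov dimension. Questions of this kind for the Weyl algebras and
their division rings were studied in \cite{GK66}, \cite{Joseph} and
\cite{Resco}. Bavula \cite{Bav} found a bound that holds for every central
simple finitely generated algebra.

{\bf Bavula's bound}. Let $\fdim$ stand for either the filter dimension $\fd$
or the left filter dimension $\lfd$ (both are recalled in Section
\ref{sec2}). Put $Q_0:=K$ and $Q_m:=K(x_1,\ldots,x_m)$, the field of rational
functions.

\begin{theorem}\label{main}
{\rm (\cite{Bav}, Theorem 1.5)} Suppose that $A$ is a finitely generated
central simple $K$-algebra with $0<n:=\GK(A)<\infty$, and put
$f_A:=\max\{\fdim_{Q_m}(Q_m\ot A)\mid 0\le m\le n\}$. Then every commutative
subalgebra $C$ of $A$ satisfies
$$\GK(C)\le n\left(1-\frac{1}{f_A+\max\{f_A,1\}}\right).$$
\end{theorem}

The proof in \cite{Bav}, presented again in \cite{Survey}, Section 7, goes
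through the dimension theory of modules. Given a polynomial subalgebra $P$
with field of fractions $Q$, one localizes the bimodule ${}_AA_P$ to obtain
the $Q\ot A$-module $A\ot_PQ$. Its Gelfand-Kirillov dimension over $Q$ is
bounded from above by a result on central localization (\cite{Bav},
Proposition 2.2), and from below by the first filter inequality
\cite{Bav96,Bav00}.

In Section \ref{sec2} we prove Theorem \ref{main} without the localized
module, the Gelfand-Kirillov dimension of modules, or either of these two
results. We choose a {\em smallest} set $b_1,\ldots,b_r\in A$ on which certain
operators $b\mapsto\sum a_tbp_t$ are distinguished from one another. That the
set distinguishes the operators bounds $r$ from below. That it is smallest
bounds $r$ from above. Comparing the two bounds gives the theorem.

Two ingredients have predecessors. Lemma \ref{sep} is the observation behind
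the first filter inequality, and it goes back to Joseph's proof of Bernstein's
inequality (see \cite{Cou}, Section 9.4). Counting products of independent
elements with monomials, as in (\ref{upper}), is the device of \cite{Bav},
Proposition 2.2; see also \cite{Smith} and \cite{SZ}. The simplification comes
from applying both to the same minimal set inside $A$.

{\bf A sharp upper bound}. If we keep only the operators with $a_t\in P$, then
they commute, and a single generic element can replace the set
$b_1,\ldots,b_r$. This gives a second, shorter proof when $f_A\ge1$. It also
shows that the maximum in Theorem \ref{main} is unnecessary.

\begin{theorem}\label{sharp}
Under the hypotheses of Theorem \ref{main},
$$\GK(C)\le n\left(1-\frac{1}{f_A+1}\right).$$
\end{theorem}

The two bounds agree for $f_A\le1$, and the second is strictly smaller for
$1<f_A<\infty$. I have not found it in the literature. Section \ref{sec3}
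contains its proof, together with examples that attain it for every positive
integer value of $f_A$. The proof of Theorem \ref{main} does not depend on
Section \ref{sec3}. The separate results of \cite{Bav} on quotient division
rings are not treated here.

\section{Proof of Theorem \ref{main}}\label{sec2}

{\bf Growth and return functions}. For a function $h$ on $\mathbb N$, put
$$\gamma(h):=\inf\{e\ge0\mid h(i)\le i^e\ \text{for all large }i\}.$$
A {\em standard filtration} of a finitely generated algebra $A$ is given by
$A_0=K$ and $A_i=A_1^i$, where $A_1$ is spanned by $1$ and a finite set of
generators. Then $\GK(A)=\gamma(i\mapsto\dim A_i)$. For a simple algebra $A$,
let
\begin{align*}
\nu(i)&:=\inf\{j\mid 1\in A_jaA_j\ \text{whenever}\ 0\ne a\in A_i\},\\
\lambda(i)&:=\inf\{j\mid 1\in AaA_j\ \text{whenever}\ 0\ne a\in A_i\},
\end{align*}
where a product of subspaces means the span of the products. By definition,
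$\fd(A)=\gamma(\nu)$ and $\lfd(A)=\gamma(\lambda)$, so $\lfd(A)\le\fd(A)$.
Neither number depends on the generators: if $A_1\subseteq A'_c$ and
$A'_1\subseteq A_c$, then $\lambda'(i)\le c\lambda(ci)$, and likewise for
$\nu$. If $A$ is central simple, then $Q_m\ot A$ is a central simple
$Q_m$-algebra (\cite{MR}, 9.6.9), and $\fdim_{Q_m}$ refers to these
definitions over the field $Q_m$.

{\bf Reduction to a polynomial subalgebra}. Let $A$ and $C$ be as in Theorem
\ref{main}. By Noether normalization, $\GK(C)$ is the supremum of the integers
$m$ such that $C$ contains a polynomial algebra $P=K[x_1,\ldots,x_m]$
(\cite{MR}, 8.2.14). So we fix such a $P$ and bound $m$.

Include $x_1,\ldots,x_m$ among the generators of $A$. The space $P_t$ of
polynomials of degree at most $t$ then lies in $A_t$, and
$\dim P_t=\binom{t+m}{m}\ge t^m/m!$. In particular, $m\le n$, so we may assume
that $f_A<\infty$.

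Let $Q\simeq Q_m$ be the field of fractions of $P$. From now on, $\lambda$ is
the function defined above for the $Q$-algebra $A\ot Q$ with the filtration
$\{A_i\ot Q\}$. For either meaning of $\fdim$, we have
$\gamma(\lambda)\le f_A$.

Since $P$ is commutative, the subalgebra $A\ot P$ of $A\ot Q$ acts on $A$ by
$$(a\ot p)*b:=abp.$$
We say that $u$ {\em kills} $b$ if $u*b=0$. Note that $u*(bp)=(u*b)p$ for
$p\in P$.

\begin{lemma}\label{sep}
If $j\ge\lambda(i)$, then no nonzero $u\in A_i\ot P$ kills all of $A_j$.
\end{lemma}

{\it Proof}. We have $1\in(A\ot Q)\,u\,(A_j\ot1)$. Clearing denominators gives
$1\ot q=\sum_s v_su(a_s\ot1)$ with $0\ne q\in P$, $v_s\in A\ot P$ and
$a_s\in A_j$. Applying both sides to $1\in A$ gives $q=\sum_sv_s*(u*a_s)$, so
some $u*a_s$ is nonzero. $\Box$

\begin{proposition}\label{count}
If $j\ge\lambda(i)$ and $k=i+j$, then
$$\dim A_i\le\frac{\dim A_{2j}}{\dim P_j}\cdot\frac{\dim A_{2k}}{\dim P_k}.$$
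\end{proposition}

{\it Proof}. Choose $b_1,\ldots,b_r\in A_j$, with $r$ as small as possible,
such that no nonzero element of $A_i\ot P$ kills all of them. By Lemma
\ref{sep}, a basis of $A_j$ has this property, so the choice is possible. The
map $u\mapsto(u*b_1,\ldots,u*b_r)$ embeds $A_i\ot P_k$ in $A_{2k}^{\oplus r}$,
whence
\begin{equation}\label{lower}
\dim A_i\cdot\dim P_k\le r\dim A_{2k}.
\end{equation}

Suppose that $\sum_sb_sp_s=0$ with $p_s\in P$ and, say, $p_1\ne0$. By
minimality, some nonzero $u\in A_i\ot P$ kills $b_2,\ldots,b_r$. The element
$(1\ot p_1)u$ of $A_i\ot P$ is nonzero because $P$ is a domain. It kills
$b_2,\ldots,b_r$, and it sends $b_1$ to
$$u*(b_1p_1)=-\sum_{s\ge2}(u*b_s)p_s=0.$$
This contradicts the choice of the $b_s$. Hence
$(p_1,\ldots,p_r)\mapsto\sum_sb_sp_s$ embeds $P_j^{\oplus r}$ in $A_{2j}$, and
\begin{equation}\label{upper}
r\dim P_j\le\dim A_{2j}.
\end{equation}
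Now combine (\ref{lower}) and (\ref{upper}). $\Box$

{\bf Proof of Theorem \ref{main}}.

Fix real numbers $N>n$ and $e>f_A$. Then $\dim A_{2t}/\dim P_t=O(t^{N-m})$.
For large $i$, Proposition \ref{count} applies with $j=\lceil i^e\rceil$ and
$k=i+j=O(i^{\max\{e,1\}})$. It gives
$$\dim A_i=O\bigl(i^{(N-m)(e+\max\{e,1\})}\bigr),$$
so $n\le(N-m)(e+\max\{e,1\})$. Letting $N\to n$ and $e\to f_A$, we obtain
$$n\le(n-m)(f_A+\max\{f_A,1\}),$$
which is the required bound for $m$. $\Box$

\section{A Sharp Bound for Commutative Subalgebras, Proof of Theorem
\ref{sharp}}\label{sec3}

We keep the notation of Section \ref{sec2}, and use only the operators in the
commutative domain $P\ot P\subseteq A\ot P$. Testing a space of operators on a
generic vector is a known technique in the study of locally linearly dependent
operators \cite{BS} and of separating vectors \cite{GLW}. We use it in a formal
version that works over any field.

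\begin{proposition}\label{generic}
If $j\ge\lambda(2i)$ and $k=i+j$, then $\dim P_i\cdot\dim P_k\le\dim A_{2k}$.
\end{proposition}

{\it Proof}. Let $b_1,\ldots,b_r$ be a basis of $A_j$, let
$z=(z_1,\ldots,z_r)$ be central indeterminates, and put $b:=\sum_sz_sb_s$.
Extend the action $*$ bilinearly over $K[z]$. Comparing ranks of free
$K[z]$-modules, we see that it suffices to prove the injectivity of
$$(P_i\ot P_k)[z]\to A_{2k}[z],\qquad u\mapsto u*b.$$
Suppose that $u*b=0$. Applying $\partial_s=\partial/\partial z_s$ gives
$u*b_s=-(\partial_su)*b$. Since $u$ commutes with $\partial_su$,
$$u^2*b_s=-(\partial_su)*(u*b)=0\qquad(s=1,\ldots,r).$$
Thus every coefficient of $u^2$, as a polynomial in $z$, kills $A_j$. These
coefficients lie in $A_{2i}\ot P$, so they vanish by Lemma \ref{sep}. As
$(P\ot P)[z]$ is a domain, $u=0$. $\Box$

{\bf Proof of Theorem \ref{sharp}}.

For $f_A<1$, the statement is Theorem \ref{main}. Let $1\le f_A<\infty$ and fix
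$e>f_A$. For large $i$, Proposition \ref{generic} applies with
$j=\lceil i^e\rceil$, and $i^e\le k\le3i^e$. Comparing the degrees of growth of
its two sides gives $m+me\le ne$. Letting $e\to f_A$, we get
$m\le nf_A/(f_A+1)$. $\Box$

{\it Example}. Let $K$ have characteristic zero, let $\ell,s\ge1$, and let
$q_1,\ldots,q_\ell$ be distinct prime numbers. Let $\Lambda$ be the quantum
torus generated by $x_1^{\pm1},\ldots,x_\ell^{\pm1},y^{\pm1}$, where the $x_t$
commute and $yx_t=q_tx_ty$. Put $A:=\Lambda^{\ot s}$. The Laurent monomials
form a basis of $A$, and $n=\GK(A)=s(\ell+1)$.

Consider the $2s$ conjugations by the copies of $y$ and $x_1$. They are
diagonal in the monomial basis, and their joint eigenvalues distinguish the
monomials. In particular, $A$ is central. Each of them has at most
$(2i+1)^\ell$ eigenvalues on $A_i$. Let $0\ne a\in A_i$ and
$h:=2s(2i+1)^\ell$. By Lagrange interpolation, a polynomial of degree at most
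$h$ in these conjugations sends $a$ to one of the monomials occurring in $a$.
That monomial lies in $A_haA_h$ and has an inverse in $A_i$. Hence $A$ is
simple and $\nu(i)\le h+i$. The same argument works over every extension field
of $K$, so $f_A\le\ell$.

The copies of $x_1,\ldots,x_\ell$ generate a commutative subalgebra $C$ with
$\GK(C)=s\ell$. Theorem \ref{sharp} now forces $f_A=\ell$, and its bound is
attained by $C$. For instance, if $\ell=2$ and $s=4$, then Theorem \ref{main}
gives $\GK(C)\le9$, while Theorem \ref{sharp} gives the exact bound $8$.

\end{document}
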